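\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\nf}{\mathsf{nf}}
\newcommand{\nfD}{\mathsf{nf}^{\mathrm{D}}_4}
\newcommand{\conv}{\sim_{\beta\eta}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ex}[1]{\lceil #1 \rceil}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\Subst}{\mathsf{Subst}}

\begin{document}

\title{Sound and Strongly Complete Normalization,\\ One Type Height at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
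\maketitle

\begin{abstract}
  \noindent A normalization function for the simply typed $\lambda$-calculus should send each term to one convertible with it, and should send convertible terms to identical ones.
  \cite{bf} obtain both properties from a universal property of unquotiented syntax and a gluing construction.
  We compute the same function by a sequence of structurally recursive passes, one for each type height, and give an elementary proof of both properties.
  The pass at height $k$ turns every $\beta$- or $\eta$-axiom of height $k$ into an identity, and every lower axiom into an axiom of the same height.
  Running the passes from the top down therefore erases any conversion.
  The argument needs no model, logical relation, confluence theorem, or notion of neutral or normal term.
  A separate calculation identifies the resulting function with that of Berry and Fiore.
\end{abstract}

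\section{Introduction}

\cite{bf}, building on \cite{cds}, use category theory over partial equivalence relations to construct a normalization function, $\nfD$, for the simply typed $\lambda$-calculus.
It acts on substitutions, that is, on lists of terms in a common context.
Their main result (theorem~6.3.6 there) says that it is \emph{sound} and \emph{strongly complete}:
\[
  \frac{}{\sigma \conv \nfD(\sigma)}
  \qquad\qquad
  \frac{\sigma \conv \sigma'}{\nfD(\sigma) \equiv_\alpha \nfD(\sigma')}
\]
Together these properties reduce $\beta\eta$-conversion to a comparison of syntax trees.

Usually one of the two properties is cheap and the other is not.
A function that evaluates terms in a model respects conversion, but its output must then be related to its input.
A function that rewrites terms is plainly sound, but one must then show that normal forms are reached and that they are unique.

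We start from the second option and do without both of its obligations.
Rather than studying what the algorithm does to a term, we apply it to an entire conversion.
Write $\sim_k$ for conversion by axioms at function types of height at most $k$.
We define maps $N_k$ on terms such that
\[
  t \sim_k N_k(t)
  \qquad\text{and}\qquad
  t \sim_k t' \;\Rightarrow\; N_k(t) \sim_{k-1} N_k(t') \enspace.
\]
No function type has height $0$, so $\sim_0$ is $\alpha$-equivalence.
Both correctness properties follow by composing the $N_k$.

\subsection{Contributions}

Our contribution is the implication just displayed (lemma~\ref{Lemma:Descent}) and the correctness proof it yields (theorem~\ref{Theorem:Main}); we know of no earlier use of this argument.
The proof consists of three structural inductions on terms and derivations.
It is constructive, and it computes a derivation of the conversion between a term and its output.

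We also show that the function is $\nfD$ itself, so that the theorem of \cite{bf} is obtained as they state it (theorem~\ref{Theorem:Correctness}).
Categories and normal forms occur only in this identification, whose method is classical.
From their paper we take the definition of $\nfD$ and none of its correctness results.
Unlike theirs, our proof is syntactic and has not been mechanized.

\subsection{Related Work}

Earlier proofs fall into a semantic and a syntactic family.
For each we indicate what we borrow and what we omit.

\subsubsection{Semantic Proofs}

Normalization by evaluation goes back to \cite{bs}, who observed that quoting the value of a long normal form returns that form.
Lemma~\ref{Lemma:Inversion} is their observation, in the setting of \cite{bf}.
The shortest self-contained correctness proofs known to us relate values to terms by a logical relation, as in \cite{berger} and \cite{bbls}; see also \cite{kovacs}.
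The categorical proofs use gluing \citep{ahs,fiore,bf}, or the Yoneda embedding with a further argument for strong completeness \citep{cds}.

A proof by logical relations has two parts.
The first checks that evaluation respects conversion, by a substitution lemma and an induction on derivations.
The second defines the relation by recursion on types, and proves its closure properties, its fundamental lemma, and its compatibility with quoting and unquoting.
Our proof has the shape of the first part alone: lemma~\ref{Lemma:Substitution} is a substitution lemma and lemma~\ref{Lemma:Descent} is an induction on derivations.
In place of the second part, we need only notice that each clause of the algorithm is a conversion.

\subsubsection{Syntactic Proofs}

Removing redexes in decreasing order of their types is the method of Turing \citep[see][]{gandy} and \cite{prawitz} for proving that normal forms exist.
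The closest algorithm to ours is the full simplification of \cite{barenbaum}, which develops all $\beta$-redexes of one height at a time.
Our passes add $\eta$-expansion at the same height.
In that tradition, uniqueness of the result comes from a separate confluence theorem.
Applying a complete development to both ends of a reduction step is itself a familiar device in confluence proofs \citep[cf.][]{takahashi}.
Here the development is confined to the greatest height in a conversion, with the effect that steps of that height disappear; no diamond property is involved.

Another first-order proof is that of \cite{keller}, by hereditary substitution.
It works with a dedicated syntax of normal forms and proves commutation laws for a substitution that normalizes as it goes.
We need only ordinary substitution on ordinary terms.

\subsection{Organization}

Section~\ref{Section:Syntax} fixes the syntax and grades conversion by height.
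Section~\ref{Section:Normalization} defines the normalization function and contains the whole proof of its correctness.
Section~\ref{Section:NbE} identifies it with the function of \cite{bf}, and section~\ref{Section:Conclusions} concludes.

\section{Simply Typed Syntax}
\label{Section:Syntax}

\subsection{Types and Terms}

Types are generated by $A ::= \iota \mid A \to A$.
Terms $\Gamma \vdash t : A$ are built from typed variables by application and abstraction, so every subterm has a definite type.
We identify $\alpha$-equivalent terms and write $=$ for $\equiv_\alpha$.
Bound variables are chosen fresh, and $t[s/x]$ denotes capture-avoiding substitution.

\begin{definition}[Height]
  The \emph{height} of a type is given by
  \[ |\iota| \triangleq 0 \enspace, \qquad |A \to B| \triangleq 1 + \max(|A|,|B|) \enspace. \]
  The height $|t|$ of a term is the height of its type.
  We write $h(t)$ for the greatest height of a subterm of $t$, including $t$ itself.
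\end{definition}

\subsection{$\beta\eta$-Conversion}

\begin{definition}[Graded Conversion]
  The \emph{axioms} are the following well-typed equations:
  \begin{align*}
    (\beta) && (\lambda x.\,b)\,s &\sim b[s/x] && \text{of height } |\lambda x.\,b| \enspace; \\
    (\eta) && r &\sim \lambda x.\,r\,x && \text{of height } |r| \text{, where $x$ is not free in $r$} \enspace.
  \end{align*}
  The relation $\sim_k$ is the least congruence containing the axioms of height at most $k$.
\end{definition}

Equivalently, $t \sim_k t'$ when a finite chain of steps leads from $t$ to $t'$, each replacing a subterm that is one side of such an axiom by the other side.
The relations $\sim_k$ increase with $k$, and $\sim_0$ is equality.
Their union is $\conv$, since a derivation uses finitely many axioms.

\begin{lemma}
  \label{Lemma:Basic}
  \hfill
  \begin{enumerate}
    \item If $b \sim_k b'$ and $s \sim_k s'$, then $b[s/x] \sim_k b'[s'/x]$.
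    \item If $\lambda x.\,b \sim_k \lambda x.\,b'$ and $|\lambda x.\,b| > k$, then $b \sim_k b'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Substitution sends axioms to axioms of the same height, so $b[s/x] \sim_k b'[s/x]$.
  Congruence gives $b'[s/x] \sim_k b'[s'/x]$.

  (2) Both sides of an axiom of height at most $k$ are terms of height at most $k$.
  So no step in the chain replaces the whole term, and every step takes place in the body.
\end{proof}

\section{Normalization by Height}
\label{Section:Normalization}

\subsection{Definitions}

The pass at height $k$ makes every term of height $k$ into an abstraction, and performs a substitution wherever such a term is applied.

\begin{construction}[$N_k$]
  \label{Construction:Pass}
  Fix $k \geq 1$.
  Put $\ex{r} \triangleq \lambda y.\,r\,y$, with $y$ fresh, if $|r| = k$; and $\ex{r} \triangleq r$ otherwise.
  We define $N_k(t)$, abbreviated to $t^\ast$, by recursion on $t$:
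  \begin{align*}
    x^\ast &\triangleq \ex{x} \\
    (\lambda x.\,b)^\ast &\triangleq \lambda x.\,b^\ast \\
    (r\,s)^\ast &\triangleq
      \begin{cases}
        c[s^\ast/y] & \text{if $|r| = k$, where $r^\ast = \lambda y.\,c$} \\
        \ex{r^\ast\,s^\ast} & \text{if $|r| \neq k$} \enspace.
      \end{cases}
  \end{align*}
  The recursion maintains that $t^\ast$ has the type of $t$, has no new free variables, and is an abstraction whenever $|t| = k$.
  The last condition is vacuous in the first case for application, where $|r\,s| < k$, and is visible in the other clauses.
  All clauses commute with renaming of variables, so they respect $\alpha$-equivalence.
\end{construction}

If $k > h(t)$ then no subterm of $t$ has height $k$, and $N_k(t) = t$.
The next definition is therefore independent of $K$.

\begin{definition}[$\nf$]
  For any $K \geq h(t)$, put
  \[ \nf(t) \triangleq N_1(N_2(\cdots N_K(t) \cdots)) \enspace. \]
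  On substitutions, $\nf$ acts componentwise, as do $\conv$ and $\equiv_\alpha$.
\end{definition}

\subsection{Soundness}

\begin{lemma}[Soundness of a Pass]
  \label{Lemma:Soundness}
  For every term, $t \sim_k t^\ast$.
\end{lemma}
\begin{proof}
  By induction on $t$.
  After its recursive calls, each clause applies at most one axiom, and that axiom has height $k$.
\end{proof}

\subsection{Strong Completeness}

\begin{lemma}[Substitution]
  \label{Lemma:Substitution}
  If $|x| < k$, then $(t[v/x])^\ast = t^\ast[v^\ast/x]$.
\end{lemma}
\begin{proof}
  By induction on $t$.
  If $t = x$, both sides are $v^\ast$, because $x^\ast = x$.
  Substitution preserves heights and so commutes with $\ex{-}$.
  With the induction hypothesis, this settles the other variables, abstractions, and applications $r\,s$ with $|r| \neq k$.

  Let $t = r\,s$ with $|r| = k$, and write $r^\ast = \lambda y.\,c$ with $y$ fresh.
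  By the induction hypothesis, $(r[v/x])^\ast = \lambda y.\,c[v^\ast/x]$ and $(s[v/x])^\ast = s^\ast[v^\ast/x]$.
  Hence
  \[
    (t[v/x])^\ast
    = c[v^\ast/x]\big[s^\ast[v^\ast/x]/y\big]
    = c[s^\ast/y][v^\ast/x]
    = t^\ast[v^\ast/x] \enspace. \qedhere
  \]
\end{proof}

\begin{lemma}[Descent]
  \label{Lemma:Descent}
  If $t \sim_k t'$, then $t^\ast \sim_{k-1} {t'}^\ast$.
\end{lemma}
\begin{proof}
  By induction on the derivation.
  Reflexivity, symmetry, transitivity, and congruence for abstraction are immediate.
  Three cases remain.
  \begin{itemize}
    \item \emph{An axiom $(\lambda x.\,b)\,s \sim b[s/x]$ of height $m \leq k$.}
      Here $|x| < k$ and $|b| < k$.
      By lemma~\ref{Lemma:Substitution}, the right side is sent to $b^\ast[s^\ast/x]$.
      If $m = k$, the left side is sent to the same term.
      If $m < k$, it is sent to $(\lambda x.\,b^\ast)\,s^\ast$, and we have a $\beta$-axiom of height $m$.

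    \item \emph{An axiom $r \sim \lambda x.\,r\,x$ of height $m \leq k$.}
      Here $x^\ast = x$, $|r\,x| < k$, and $x$ is not free in $r^\ast$.
      If $m = k$, write $r^\ast = \lambda y.\,c$; the right side is sent to $\lambda x.\,c[x/y]$, which is $r^\ast$.
      If $m < k$, it is sent to $\lambda x.\,r^\ast\,x$, and we have an $\eta$-axiom of height $m$.

    \item \emph{Congruence for application, concluding $r_1\,s_1 \sim_k r_2\,s_2$.}
      By the induction hypothesis, $r_1^\ast \sim_{k-1} r_2^\ast$ and $s_1^\ast \sim_{k-1} s_2^\ast$.
      If $|r_1| \neq k$, then $\ex{r_1^\ast\,s_1^\ast} \sim_{k-1} \ex{r_2^\ast\,s_2^\ast}$ by congruence.
      If $|r_1| = k$, write $r_i^\ast = \lambda y.\,c_i$.
      Lemma~\ref{Lemma:Basic}(2) gives $c_1 \sim_{k-1} c_2$, and lemma~\ref{Lemma:Basic}(1) gives $c_1[s_1^\ast/y] \sim_{k-1} c_2[s_2^\ast/y]$. \qedhere
  \end{itemize}
\end{proof}

\begin{remark}
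  Lemma~\ref{Lemma:Substitution} fails when $|x| = k$: taking $t = x$ and $v$ a variable $z$ gives $\lambda y.\,z\,y$ on the left and $\lambda y.\,(\lambda w.\,z\,w)\,y$ on the right.
  But a variable of height $k$ is substituted only by $\beta$-axioms of greater height.
  Running the passes downwards ensures that those axioms have already gone.
\end{remark}

\subsection{Sound and Strongly Complete Normalization}

\begin{theorem}[Correctness of $\nf$]
  \label{Theorem:Main}
  For terms, and hence for substitutions:
  \begin{itemize}
    \item $t \conv \nf(t)$; and
    \item $t \conv t' \Rightarrow \nf(t) \equiv_\alpha \nf(t')$.
  \end{itemize}
\end{theorem}
\begin{proof}
  The first claim is lemma~\ref{Lemma:Soundness}, applied once for each pass.
  For the second, choose $K \geq \max(h(t), h(t'))$ with $t \sim_K t'$.
  Applying lemma~\ref{Lemma:Descent} for $k = K, \ldots, 1$ gives $\nf(t) \sim_0 \nf(t')$, which is equality.
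\end{proof}

\subsection{Examples}

\begin{example}[Erasing a Conversion]
  In the context $f : \iota \to \iota$, the first row below is a conversion using a $\beta$-axiom of height $2$ and an $\eta$-axiom of height $1$.
  Each pass removes one of them.
  \[
    \begin{array}{lccccc}
                        & (\lambda g.\,g)\,f & \sim_2 & f                & \sim_1 & \lambda x.\,f\,x \\
      \text{after $N_2$:} & f                & =      & f                & \sim_1 & \lambda x.\,f\,x \\
      \text{after $N_1$:} & \lambda x.\,f\,x & =      & \lambda x.\,f\,x & =      & \lambda x.\,f\,x
    \end{array}
  \]
\end{example}

\begin{example}[Church Numerals]
  As in \cite{bf}, let $\mathsf{one} \triangleq \lambda g.\,g$ and $\mathsf{succ} \triangleq \lambda n\,f\,x.\,f\,(n\,f\,x)$, of heights $2$ and $3$.
  Then
  \[
    \mathsf{succ}\;\mathsf{one}
    \;\overset{N_3}{\longmapsto}\;
    \lambda f\,x.\,f\,(\mathsf{one}\,f\,x)
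    \;\overset{N_2}{\longmapsto}\;
    \lambda f\,x.\,f\,(f\,x)
    \;\overset{N_1}{\longmapsto}\;
    \lambda f\,x.\,f\,(f\,x) \enspace.
  \]
\end{example}

\section{Application: Normalization by Evaluation}
\label{Section:NbE}

It remains to check that $\nf$ is the function defined by \cite{bf}.
We unfold their definition, describe the shape of $\nf(t)$, and evaluate their function on terms of that shape.

\subsection{Definitions}

Let $\Subst_\alpha$ be the category of contexts and substitutions up to $\alpha$-equivalence.
The construction of \cite{bf} starts from a Cartesian-closed category $\mathbb{C}$ and what they call a \emph{Cartesian-pre-closed} functor $I : \Subst_\alpha \to \mathbb{C}$.
We describe maps of $\mathbb{C}$ in its internal $\lambda$-notation, writing $a \mapsto \cdots$ for abstraction and suppressing the canonical isomorphisms for products and exponentials.
In their setting, each equation between maps is read in the partial equivalence relation of the relevant hom.

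Such a functor preserves finite products and comes with maps
\[
  \app : I(A \to B) \to I(B)^{I(A)}
  \enspace, \qquad
  \lam : I(B)^{I(A)} \to I(A \to B)
\]
satisfying, for $\gamma : I(\Gamma)$,
\begin{equation}
  \label{Equation:I}
  \begin{aligned}
    I(x)\,\gamma &= \gamma_x \enspace, \\
    I(r\,s)\,\gamma &= \app\,(I(r)\,\gamma)\,(I(s)\,\gamma) \enspace, \\
    I(\lambda x.\,b)\,\gamma &= \lam\,(a \mapsto I(b)\,(\gamma, a)) \enspace.
  \end{aligned}
\end{equation}
Indeed, $\app$ is the transpose of the image of the term $f : A \to B,\, x : A \vdash f\,x : B$, so the first two equations hold for any product-preserving functor.
The map $\lam$ is their $\tilde{e}$, and the third equation is the axiom imposed on it.

Let $\sem{-}$ be the usual interpretation of the calculus in $\mathbb{C}$, with $\sem{\iota} = I(\iota)$ and $\sem{A \to B} = \sem{B}^{\sem{A}}$:
\[
  \sem{x}\rho = \rho_x \enspace, \qquad
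  \sem{r\,s}\rho = (\sem{r}\rho)(\sem{s}\rho) \enspace, \qquad
  \sem{\lambda x.\,b}\rho = (a \mapsto \sem{b}(\rho, a)) \enspace.
\]
As in every Cartesian-closed category, $t \conv t'$ implies $\sem{t} = \sem{t'}$ \citep[part~I]{ls}.

\begin{definition}[Quoting and Unquoting]
  The maps $q_A : \sem{A} \to I(A)$ and $u_A : I(A) \to \sem{A}$ are identities at $\iota$, and
  \begin{equation}
    \label{Equation:QU}
    q_{A \to B}(f) \triangleq \lam\,(q_B \circ f \circ u_A) \enspace, \qquad
    u_{A \to B}(n) \triangleq u_B \circ \app(n) \circ q_A \enspace.
  \end{equation}
  They act componentwise on contexts.
\end{definition}

These are the maps $\tilde{q}$ and $\tilde{u}$ of \citet[section~5.2]{bf}: equations~\eqref{Equation:QU} are the ones specifying them there, read at one-variable contexts, and the componentwise action is their naturality with respect to projections.

\begin{definition}[$\nfD$]
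  \label{Definition:NF4}
  Following \citet[section~6.3]{bf}, take $\mathbb{C}$ to be the arrow category of presheaves on $\Subst_\alpha$.
  Take $I(\Delta)$ to be the canonical map from the representable presheaf $y(\Delta)$ to the presheaf of substitutions into $\Delta$ up to $\conv$; thus $\mathrm{Dom} \circ I = y$.
  For $\sigma : \Gamma \to \Delta$, put
  \[ \nfD(\sigma) \triangleq \mathrm{Dom}(q_\Delta \circ \sem{\sigma} \circ u_\Gamma)_\Gamma(\mathrm{id}_\Gamma) \enspace. \]
\end{definition}

\subsection{The Shape of the Output}

Every proper subterm occurrence is the function part of an application, the argument of an application, or the body of an abstraction.

\begin{definition}[Tidy Terms]
  A term is \emph{$k$-tidy} when, among its proper subterm occurrences of height greater than $k$, no function part is an abstraction, and every argument and every body is an abstraction.
\end{definition}

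Subterms of $k$-tidy terms are $k$-tidy.
The long $\beta\eta$-normal forms are the $0$-tidy terms that are abstractions or have type $\iota$.

\begin{lemma}
  \label{Lemma:Shape}
  For every term $t$, the term $\nf(t)$ is $0$-tidy, and is an abstraction or has type $\iota$.
\end{lemma}
\begin{proof}
  If $|t| \geq 1$, the pass at height $|t|$ returns an abstraction, and later passes keep it one.
  Every $t$ is $h(t)$-tidy, so it remains to show that $t^\ast = N_k(t)$ is $(k-1)$-tidy whenever $t$ is $k$-tidy.
  We use three observations.
  \begin{enumerate}
    \item[(a)] The pass preserves the outermost constructor of a term of height greater than $k$, and returns an abstraction at height $k$.
      So if $s$ is an argument or body in $t$ with $|s| \geq k$, then $s^\ast$ is an abstraction; and if $r$ is a function part in $t$ with $|r| > k$, then $r^\ast$ is not.
    \item[(b)] If $r$ is $(k-1)$-tidy and not an abstraction, then $\ex{r}$ is $(k-1)$-tidy.
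      For when $|r| = k$, the new subterms $y$ and $r\,y$ have height less than $k$.
    \item[(c)] If $c$ and $v$ are $(k-1)$-tidy and $|v| < k$, then $c[v/y]$ is $(k-1)$-tidy.
      For a proper occurrence of height at least $k$ comes from a proper occurrence in $c$ or in $v$, with the same outermost constructor and the same kind of position.
  \end{enumerate}
  Now argue by induction on $t$.
  For a variable use (b), and for an abstraction use (a).
  For $r\,s$ with $|r| = k$, apply (c) to the body of $r^\ast$ and to $s^\ast$.
  For $r\,s$ with $|r| \neq k$, the term $r^\ast\,s^\ast$ is $(k-1)$-tidy by (a), and (b) applies.
\end{proof}

\subsection{Correctness}

The following calculation, after \cite{bs}, holds for any $\mathbb{C}$ and $I$ as above.

\begin{lemma}
  \label{Lemma:Inversion}
  Let $\Gamma \vdash t : B$ be $0$-tidy, let $\gamma : I(\Gamma)$, and put $\rho \triangleq u_\Gamma(\gamma)$.
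  \begin{enumerate}
    \item If $t$ is not an abstraction, then $\sem{t}\rho = u_B(I(t)\,\gamma)$.
    \item If $t$ is an abstraction or has type $\iota$, then $q_B(\sem{t}\rho) = I(t)\,\gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on $t$, using \eqref{Equation:I} and \eqref{Equation:QU}.
  At type $\iota$ the two claims coincide.
  For a variable, the first claim is the definition of $\rho$.
  In an application $r\,s$ with $s : A$, tidiness makes the first claim available for $r$ and the second for $s$, so
  \[
    \sem{r\,s}\rho
    = u_{A \to B}(I(r)\,\gamma)(\sem{s}\rho)
    = u_B\big(\app\,(I(r)\,\gamma)\,(q_A(\sem{s}\rho))\big)
    = u_B(I(r\,s)\,\gamma) \enspace.
  \]
  In an abstraction $\lambda x.\,b : A \to C$, the second claim is available for $b$, so
  \begin{align*}
    q_{A \to C}(\sem{\lambda x.\,b}\rho)
    &= \lam\,\big(a \mapsto q_C(\sem{b}(\rho, u_A(a)))\big) \\
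    &= \lam\,(a \mapsto I(b)\,(\gamma, a))
    = I(\lambda x.\,b)\,\gamma \enspace. \qedhere
  \end{align*}
\end{proof}

\begin{theorem}[Correctness of $\nfD$]
  \label{Theorem:Correctness}
  For every substitution $\sigma$, we have $\nfD(\sigma) \equiv_\alpha \nf(\sigma)$.
  Consequently:
  \begin{itemize}
    \item $\sigma \conv \nfD(\sigma)$; and
    \item $\sigma \conv \sigma' \Rightarrow \nfD(\sigma) \equiv_\alpha \nfD(\sigma')$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Let $\sigma : \Gamma \to \Delta$.
  Since $\sigma \conv \nf(\sigma)$, lemmas~\ref{Lemma:Shape} and~\ref{Lemma:Inversion}, applied to each component, give
  \begin{equation}
    \label{Equation:Agreement}
    q_\Delta \circ \sem{\sigma} \circ u_\Gamma
    = q_\Delta \circ \sem{\nf(\sigma)} \circ u_\Gamma
    = I(\nf(\sigma)) \enspace.
  \end{equation}
  In the instance of definition~\ref{Definition:NF4}, therefore,
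  \[ \nfD(\sigma) = y(\nf(\sigma))_\Gamma(\mathrm{id}_\Gamma) = \nf(\sigma) \]
  in $y(\Delta)(\Gamma)$, where equality is $\alpha$-equivalence.
  The two properties are now those of theorem~\ref{Theorem:Main}.
\end{proof}

\begin{remark}
  Equation~\eqref{Equation:Agreement} uses nothing specific to the gluing category.
  Taking $I = y$ shows that the unglued function $\nf_3$ of \cite{bf} also equals $\nf$.
  There, $\nf_3$ is strongly complete because $\sem{-}$ respects conversion, while its soundness is left unproved.
  It is sound by theorem~\ref{Theorem:Main}.
\end{remark}

\section{Conclusions}
\label{Section:Conclusions}

\subsection{Summary of Results}

The normalization function of \cite{bf} is a composite of passes indexed by type height.
It is sound because each pass is a conversion, and strongly complete because each pass lowers the height of conversions.
Neither argument refers to the form of the output, which we showed separately to be the long $\beta\eta$-normal form.

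\subsection{Further Work}

The proof of theorem~\ref{Theorem:Main} involves only terms, derivations, and natural numbers.
Mechanizing it over the syntax library of \cite{bf} would allow the two developments to be compared directly.

Lemmas~\ref{Lemma:Basic}(2) and~\ref{Lemma:Descent} depend on the argument and result of an application having smaller types than its function part.
Projections likewise lower the type, so product types are a natural next case.
Case analysis on sums does not, and would require a further idea.

\begin{thebibliography}{99}

\bibitem[Altenkirch et~al.(1995)]{ahs}
T.~Altenkirch, M.~Hofmann, and T.~Streicher.
Categorical reconstruction of a reduction free normalization proof.
In \emph{Category Theory and Computer Science}, LNCS 953, 182--199, 1995.

\bibitem[Barenbaum and Sottile(2023)]{barenbaum}
P.~Barenbaum and C.~Sottile.
Two decreasing measures for simply typed $\lambda$-terms.
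In \emph{Formal Structures for Computation and Deduction}, 2023.
Extended version: arXiv:2304.12440.

\bibitem[Berger(1993)]{berger}
U.~Berger.
Program extraction from normalization proofs.
In \emph{Typed Lambda Calculi and Applications}, LNCS 664, 91--106, 1993.

\bibitem[Berger et~al.(2006)]{bbls}
U.~Berger, S.~Berghofer, P.~Letouzey, and H.~Schwichtenberg.
Program extraction from normalization proofs.
\emph{Studia Logica} 82, 25--49, 2006.

\bibitem[Berger and Schwichtenberg(1991)]{bs}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{Logic in Computer Science}, 203--211, 1991.

\bibitem[Berry and Fiore(2025)]{bf}
D.~G. Berry and M.~P. Fiore.
Formal \textsc{p}-category theory and normalization by evaluation in Rocq.
arXiv:2505.07780, 2025.

\bibitem[\v{C}ubri\'c et~al.(1998)]{cds}
D.~\v{C}ubri\'c, P.~Dybjer, and P.~Scott.
Normalization and the Yoneda embedding.
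\emph{Mathematical Structures in Computer Science} 8, 153--192, 1998.

\bibitem[Fiore(2022)]{fiore}
M.~Fiore.
Semantic analysis of normalisation by evaluation for typed lambda calculus.
\emph{Mathematical Structures in Computer Science} 32, 2022.
Conference version in \emph{Principles and Practice of Declarative Programming}, 2002.

\bibitem[Gandy(1980)]{gandy}
R.~O. Gandy.
An early proof of normalization by A.~M. Turing.
In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}. Academic Press, 1980.

\bibitem[Keller and Altenkirch(2010)]{keller}
C.~Keller and T.~Altenkirch.
Hereditary substitutions for simple types, formalized.
In \emph{Mathematically Structured Functional Programming}, 2010.

\bibitem[Kov\'acs(2017)]{kovacs}
A.~Kov\'acs.
\emph{A Machine-Checked Correctness Proof of Normalization by Evaluation for Simply Typed Lambda Calculus}.
Master's thesis, E\"otv\"os Lor\'and University, 2017.

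\bibitem[Lambek and Scott(1986)]{ls}
J.~Lambek and P.~J. Scott.
\emph{Introduction to Higher Order Categorical Logic}.
Cambridge University Press, 1986.

\bibitem[Prawitz(1965)]{prawitz}
D.~Prawitz.
\emph{Natural Deduction: A Proof-Theoretical Study}.
Almqvist \& Wiksell, 1965.

\bibitem[Takahashi(1995)]{takahashi}
M.~Takahashi.
Parallel reductions in $\lambda$-calculus.
\emph{Information and Computation} 118, 120--127, 1995.

\end{thebibliography}

\end{document}
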